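\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\code}{\mathcal{C}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Menshov Spectra Near a Given Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{{}}

By a classical theorem of Menshov (see \cite{Bary}, chap.~XV), every measurable function $f:\TT\to\CC$ is the sum of a trigonometric series converging almost everywhere. The series is far from unique, and one may ask which frequencies can be dispensed with. Kozma and Olevski\v\i{} \cite{KO} introduced the following terminology.

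\begin{defn}
A set $\Lambda\subset\ZZ$ is a \emph{Menshov spectrum} if for every measurable $f:\TT\to\CC$ there are coefficients $c_k$ such that
\begin{equation}\label{rep}
f(t)=\lim_{N\to\infty}\sum_{k\in\Lambda,\ |k|\le N}c_ke^{ikt}
\end{equation}
almost everywhere. It is a \emph{Menshov spectrum in measure} if the same holds with convergence in measure.
\end{defn}

For $\Lambda=\{\lambda(1)<\lambda(2)<\dots\}\subset\NN$ write $\Lambda^\pm=\Lambda\cup(-\Lambda)$. Arutyunyan \cite{Ar} proved that $\Lambda^\pm$ is a Menshov spectrum if $\Lambda$ contains arbitrarily long segments. In \cite{KO} two much sparser kinds of Menshov spectra $\Lambda^\pm$ were found:
\begin{itemize}
\item ``almost Hadamard'' ones, with $\lambda(k+1)/\lambda(k)>1+\epsilon(k)$ for any prescribed $\epsilon(k)\to0$;
\item ``almost squares'', $\lambda(k)=k^2+o(w(k))$ for any prescribed $w(k)\to\infty$.
\end{itemize}
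A set of positive integers is never a Menshov spectrum, but it was shown there that in each of these three situations $\Lambda$ itself can be a Menshov spectrum in measure. Related results appear in \cite{KOline,KOrandom,KOpla}.

All these constructions rely on long arithmetic progressions. Our aim is to determine, for an \emph{arbitrary} sequence and an \emph{arbitrary} $w(k)\to\infty$, whether a perturbation of size $o(w(k))$ can produce a Menshov spectrum.

\subsection{{}}

There is one well known obstacle. We recall a definition of Rudin \cite{Ru}.

\begin{defn}
A set $M\subset\ZZ$ is a \emph{$\Lambda(p)$ set} if for some $0<q<p$ and some $K$ the inequality $\|P\|_p\le K\|P\|_q$ holds for all trigonometric polynomials $P$ with spectrum in $M$.
\end{defn}

On such a set convergence in measure implies convergence in $L^p$, so only functions from $L^p$ can be represented. Our main result says that, up to an arbitrarily slowly growing perturbation, there is no other obstacle.

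\begin{thm}\label{main}
Suppose that $M=\{\mu(1)<\mu(2)<\dots\}\subset\NN$ fails to be a $\Lambda(p)$ set for some $p<2$, and let $0\le w(k)\to\infty$. Then there is $\Lambda=\{\lambda(1)<\lambda(2)<\dots\}\subset\NN$ with
\[
|\lambda(k)-\mu(k)|\le w(k),\qquad k=1,2,\dots
\]
such that $\Lambda^\pm$ is a Menshov spectrum and $\Lambda$ is a Menshov spectrum in measure. In both representations the coefficients can be taken in $\bigcap_{q>2}\ell^q$.
\end{thm}

A set with arbitrarily long progressions is not a $\Lambda(1)$ set, and already this special case contains the results on the circle described above. For the squares, replace $(a+j)^2$ by $a^2+2aj$ on longer and longer, rarely placed ranges of $j$. For almost Hadamard spectra, assume $\epsilon(k)\ge1/k$ and take $M$ with long progressions and $\mu(k+1)/\mu(k)>1+2\epsilon(k)$. For long segments, let $M$ consist of their middle thirds.

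The theorem is sharp in several respects. The perturbation cannot be bounded, as $M=2\NN$ shows for $w=0$ and $M=\{k!\,j:1\le j\le k,\ k\geq 1\}$ for any bounded $w$: every bounded perturbation of the latter misses an infinite progression, which is incompatible with being a Menshov spectrum (\cite{KO}, section 3). The coefficients cannot be in $\ell^2$. Finally, the condition $p<2$ cannot be replaced by $p<2+\epsilon$, see section \ref{dense}.

Since a small perturbation of a small perturbation is again small, we obtain a criterion.

\begin{thm}\label{crit}
Let $\mu(k)$ be any real sequence and let $0<w(k)\to\infty$. Call a set $\Lambda=\{\lambda(1)<\lambda(2)<\dots\}\subset\NN$ admissible if $\lambda(k)=\mu(k)+o(w(k))$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda^\pm$ is a Menshov spectrum for some admissible $\Lambda$;
\item[(b)] some admissible set is a Menshov spectrum in measure;
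\item[(c)] some admissible set is not a $\Lambda(1)$ set;
\item[(d)] some admissible set fails to be a $\Lambda(p)$ set for some $p<2$.
\end{enumerate}
If these conditions fail and $\Lambda$ is admissible, then every series with spectrum in $\Lambda^\pm$ which converges in measure is the Fourier series of its sum.
\end{thm}

So there is no intermediate case: either some admissible spectrum represents all functions, or admissible spectra carry nothing but Fourier expansions.

\subsection{{}}

If real frequencies are allowed, the perturbation may even tend to zero, and periodicity of $f$ is not needed. This was proved for the set of all integers in \cite{KOline}, and with random perturbations in \cite{KOrandom}.

\begin{thm}\label{line}
Let $M=\{\mu(1)<\mu(2)<\dots\}\subset\NN$. If $M$ fails to be a $\Lambda(p)$ set for some $p<2$, then there are real numbers $\lambda(k)=\mu(k)+o(1)$ such that every measurable $f:\RR\to\CC$ is the sum of an almost everywhere convergent series with frequencies $\pm\lambda(k)$. If $M$ is a $\Lambda(2)$ set, there are no such numbers.
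\end{thm}

This leaves out only sets which are $\Lambda(p)$ for all $p<2$ but not $\Lambda(2)$. To our knowledge it is still an open problem whether any exist.

\subsection{{}}

We give two applications. The first identifies the growth rate which by itself, with no arithmetic information, guarantees a Menshov spectrum nearby.

\begin{thm}\label{growth}
The conclusion of theorem \ref{main} holds for every $M$ with
\[
\liminf_{k\to\infty}\frac{\log\mu(k)}{\log k}=1 .
\]
On the other hand, for every $\epsilon>0$ there are $\beta>0$ and $M$ with $\mu(k)=O(k^{1+\epsilon})$ such that, whenever $\lambda(k)=\mu(k)+O(k^\beta)$, the set $\Lambda^\pm$ is not a Menshov spectrum, even in measure.
\end{thm}

The second shows that progressions can be avoided altogether. A \emph{parallelepiped of dimension $n$} is a set $\{a+\sum_{j=1}^nc_jd_j:c_j\in\{0,1\}\}$ with $2^n$ distinct elements.

\begin{thm}\label{thin}
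There is $\Lambda\subset\NN$ containing no three-term progression and no parallelepiped of dimension $20$, such that $\Lambda^\pm$ is a Menshov spectrum and $\Lambda$ is a Menshov spectrum in measure.
\end{thm}

The number $20$ is not optimized. It cannot be lowered to $2$, since a set without parallelepipeds of dimension $2$ is a $\Lambda(4)$ set.

\subsection{{}}

It is asked in \cite{KO} whether the theorem on squares holds for cubes. We do not settle this, but theorem \ref{crit} converts it into an equivalent problem on $\Lambda(p)$ sets and shows where the difficulty lies. A negative answer would imply that the cubes are a $\Lambda(p)$ set for every $p<2$, and hence \cite{FP,Ha} that the parallelepipeds they contain have bounded dimension. As far as we know both statements are open; see \cite{CMY} for recent work on parallelepipeds in powers. For typical higher powers the answer is negative.

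\begin{thm}\label{powers}
For almost every real $\alpha>4$ the following holds. If $\lambda(k)=k^\alpha+O(k^\beta)$ with $\beta<\alpha-4$, then $\Lambda^\pm$ is not a Menshov spectrum, even in measure.
\end{thm}

Theorems \ref{main}--\ref{line} are proved in sections \ref{copies}--\ref{measure}, and the remaining ones in section \ref{appl}. We take from \cite{KO} the idea of shifting almost equal polynomials with disjoint spectra by different amounts, the multiplicative reduction of the remainder, and the stopping time argument on short arcs. What is new is that such polynomials exist in every set as in theorem \ref{main} (lemma \ref{sunflower}), and that a random convolution supplies the control of partial sums which in \cite{KO} comes from progressions (lemma \ref{stable}).

\section{Preliminaries}

\subsection{Notations}

We identify $\TT=\RR/2\pi\ZZ$ with $[-\pi,\pi]$. Integrals and norms on $\TT^d$ refer to normalized Lebesgue measure $\mm$. The letter $C$ stands for absolute constants and $\EE$ for expectation. The quantity
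\[
\|f\|_0:=\int\min(1,|f|)\,d\mm
\]
is subadditive and defines convergence in measure.

A polynomial is a finite sum $P(t)=\sum\widehat P(\lambda)e^{i\lambda t}$. Its frequencies are integers, except in connection with theorem \ref{line}. The support of $\widehat P$ is denoted by $\spec P$, and
\[
S_xP(t):=\sum_{|\lambda|\le x}\widehat P(\lambda)e^{i\lambda t},\qquad S^*P(t):=\sup_{x\in\RR}|S_xP(t)| .
\]
We use the Carleson--Hunt theorem \cite{Hu} in the following form: for integer frequencies,
\begin{equation}\label{hunt}
\|S^*P\|_{3/2}\le C\|P\|_{3/2}.
\end{equation}

\subsection{$\Lambda(p)$ sets}

By H\"older's inequality the choice of $q$ in the definition is immaterial, and a $\Lambda(p)$ set is a $\Lambda(p')$ set for all $p'<p$, see \cite{Ru}. The next facts are standard.

\begin{lem}\label{basic}
Let $M$ be a $\Lambda(p)$ set, $1\le p<\infty$.
\begin{enumerate}
\item[(i)] A series with spectrum in $M$ which converges in measure converges in $L^p$. In particular $M$ is not a Menshov spectrum in measure.
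\item[(ii)] If $p>1$ and $M\subset\NN$, then $M^\pm$ is a $\Lambda(p)$ set.
\item[(iii)] If $p>1$, the union of $M$ and a finite set is a $\Lambda(p)$ set.
\end{enumerate}
\end{lem}

\begin{proof}
For $q<p$ we have
\[
\|P\|_q^q\le\epsilon^q+\|P\|_p^q\cdot\mm\{|P|>\epsilon\}^{1-q/p}.
\]
If $\|P\|_p\le K\|P\|_q$ and the last measure is small enough, this gives $\|P\|_p\le2K\epsilon$. Apply this to differences of partial sums to get (i). For (ii) take $1<q<p$ and use the boundedness of the Riesz projection in $L^q$. For (iii) take $q=1$ and use $|\widehat P(k)|\le\|P\|_1$.
\end{proof}

\subsection{Stable convolution}

For $\frac74\le p\le2$ let $\theta_p$ be the rotation invariant complex $p$-stable random variable (see \cite{ST}), defined by
\[
\EE\exp\big(i\re(z\theta_p)\big)=\exp(-|z|^p),\qquad z\in\CC .
\]
Thus $\gamma:=\theta_2$ is a complex Gaussian. For $0<q<p$ one has
\[
\EE|\theta_p|^q=c_q\int_0^\infty(1-e^{-x^p})x^{-1-q}\,dx<\infty ,
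\]
and in particular $\EE|\theta_p|^{3/2}\le C$ uniformly in $p$. Since $\theta_p\to\gamma$ in law as $p\to2$, it follows that
\begin{equation}\label{gauss}
\EE\Phi(\theta_p)\to\EE\Phi(\gamma)\qquad(p\to2)
\end{equation}
for every continuous $\Phi$ of at most linear growth.

The next lemma describes convolution with a stable random measure. Its point is that an $L^p$ norm turns into an estimate valid at every single $t$.

\begin{lem}\label{stable}
Let $\frac74\le p<2$ and let $A\subset\ZZ$ be finite. There are random variables $\xi_k$, $k\in A$, with the following property. For every polynomial $Q$ with spectrum in $A$ and every $t$, the random polynomial $Q^\omega(t):=\sum\widehat Q(k)\xi_ke^{ikt}$ satisfies
\begin{enumerate}
\item[(i)] $Q^\omega(t)$ is distributed as $\|Q\|_p\,\theta_p$;
\item[(ii)] $\EE\, S^*Q^\omega(t)\le C\|Q\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta^{(j)}$ be independent copies of $\theta_p$ and consider the vectors
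\[
\Big(L^{-1/p}\sum_{j=1}^Le^{2\pi ijk/L}\theta^{(j)}\Big)_{k\in A}.
\]
The exponents of their characteristic functions are Riemann sums. So by L\'evy's continuity theorem they converge in law, as $L\to\infty$, to a vector $(\xi_k)$ with
\[
\EE\exp\Big(i\re\sum_kz_k\xi_k\Big)=\exp\Big(-\int_\TT\Big|\sum_kz_ke^{ikx}\Big|^p\,d\mm(x)\Big).
\]
Taking $z_k=z\widehat Q(k)e^{ikt}$ gives (i). The same formula shows that the law of the vector $(\xi_ke^{ikt})_k$, and hence that of $S^*Q^\omega(t)$, does not depend on $t$. By (\ref{hunt}) and (i),
\[
\EE\big(S^*Q^\omega(t)\big)^{3/2}=\EE\|S^*Q^\omega\|_{3/2}^{3/2}\le C\,\EE\|Q^\omega\|_{3/2}^{3/2}\le C\|Q\|_p^{3/2},
\]
which implies (ii).
\end{proof}

\section{Polynomials with Disjoint Spectra}\label{copies}

\subsection{Functions with disjoint supports}

We begin with a statement which does not involve $M$. We gain a little by a first variation and amplify the gain by tensor powers. Amplification of this kind is familiar from the majorant problem \cite{Bac} and from the work of Bonami and R\'ev\'esz \cite{BR} on $L^p$ concentration.

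\begin{lem}\label{supports}
Let $1<p<2$, $m\in\NN$ and $\epsilon>0$. There are $d\in\NN$ and smooth functions $g_0,\dots,g_m$ on $\TT^d$ such that
\begin{enumerate}
\item[(i)] $g_rg_{r'}=0$ for $r\ne r'$;
\item[(ii)] $\sum_{r=1}^m\|\widehat{g_r}-\widehat{g_0}\|_p^p<\epsilon^p\|\widehat{g_0}\|_p^p$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in C^\infty(\TT)$ define the smooth function
\[
u^\sharp(t):=\sum_{\widehat u(k)\ne0}|\widehat u(k)|^{p-2}\,\widehat u(k)e^{ikt}.
\]

\emph{Step 1:} There are $u$ and an arc $I$ such that $u=0$ on $I$, while $u^\sharp$ has no zeros on $I$. Take a smooth $\phi\not\equiv0$ supported in $[-1,1]$. If $\phi^\sharp$ is not supported in $[-1,1]$, then $u=\phi$ will do. Otherwise put
\[
u(t)=\phi(t-2\pi/3)+\phi(t+2\pi/3),
\]
which vanishes on $[-1,1]$. We have $\widehat u(k)=e_k\widehat\phi(k)$, where $e_k=2$ if $3\mid k$ and $e_k=-1$ otherwise. Note that $|e_k|^{p-2}e_k=a+be_k$ with $a=(2^{p-1}-2)/3\ne0$ and $b=a+1$. Hence
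\[
u^\sharp(t)=a\phi^\sharp(t)+b\phi^\sharp(t-2\pi/3)+b\phi^\sharp(t+2\pi/3).
\]
So on $[-1,1]$ we have $u^\sharp=a\phi^\sharp\not\equiv0$, and $I$ can be found inside this arc.

\emph{Step 2:} Normalize $\|\widehat u\|_p=1$. Let $\psi_0,\dots,\psi_m$ be nonzero nonnegative smooth functions with disjoint supports in $I$. By Parseval's identity,
\[
\frac{d}{dx}\Big|_{x=0}\big\|(u-x\psi_ru^\sharp)^\wedge\big\|_p^p=-p\int\psi_r|u^\sharp|^2\,d\mm<0 .
\]
Thus for a small $x>0$ the functions $u_r:=u-x\psi_ru^\sharp$ satisfy $\|\widehat{u_r}\|_p<1$.

\emph{Step 3:} For $y\in\TT^d$ set
\[
U(y):=\prod_{j=1}^du(y_j),\qquad g_r(y):=U(y)-\prod_{j=1}^du_r(y_j).
\]
If $g_r(y)\ne0$, then $\psi_r(y_j)\ne0$ for some $j$. At this point $y_j$ the function $u$ and all $u_{r'}$ with $r'\ne r$ vanish, so $g_{r'}(y)=0$. This is (i). Further, $\|\widehat U\|_p=1$ and $\|\widehat{g_r}-\widehat U\|_p=\|\widehat{u_r}\|_p^d\to0$ as $d\to\infty$. So (ii) holds for large $d$.
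\end{proof}

\subsection{Transference to $M$}

The following lemma is the only place where the hypothesis on $M$ is used. It rests on the observation that random translates of a concentrated function are almost disjointly supported. Translates are used to a related end in \cite{BE}.

\begin{lem}\label{sunflower}
Let $1<p<2$ and suppose that $M\subset\NN$ is not a $\Lambda(p)$ set. For any $m,N\in\NN$ and $\epsilon>0$ there are polynomials $Q_0,\dots,Q_m$ such that
\begin{enumerate}
\item[(i)] their spectra are pairwise disjoint subsets of $M\cap(N,\infty)$;
\item[(ii)] $\|Q_0\|_p=1$, and $\|Q_r-Q_0\|_p<\epsilon$ for all $r$.
\end{enumerate}
\end{lem}

\begin{proof}
By lemma \ref{basic}(iii) there are polynomials $P_\nu$ with spectrum in $M\cap(N,\infty)$ such that $\|P_\nu\|_p=1$ and $\|P_\nu\|_1\to0$. For $g\in C^\infty(\TT^d)$ and $x\in\TT^d$ define
\[
P_\nu^{g,x}(t):=\sum_k\widehat{P_\nu}(k)g(kx)e^{ikt}=\sum_{j\in\ZZ^d}\widehat g(j)P_\nu(t+j\cdot x).
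\]
We claim that
\begin{equation}\label{transfer}
\lim_{\nu\to\infty}\int_{\TT^d}\|P_\nu^{g,x}\|_p^p\,d\mm(x)=\|\widehat g\|_p^p .
\end{equation}
The norm of $P_\nu^{g,x}(t)$ in $L^p(\TT^{1+d})$ is at most $\|\widehat g\|_1$, and so is $\|\widehat g\|_p$. Hence it is enough to treat the case when $\widehat g$ has finite support, say of size $L$. For complex numbers $z_1,\dots,z_L$,
\begin{equation}\label{elem}
\bigg|\Big|\sum_jz_j\Big|^p-\sum_j|z_j|^p\bigg|\le(2L+1)\sum_{j\ne j'}|z_j||z_{j'}|^{p-1}.
\end{equation}
Indeed, let $z_1$ have the largest modulus. Then $|\sum z_j|^p$ differs from $|z_1|^p$ by at most $p(L|z_1|)^{p-1}\sum_{j>1}|z_j|$, and $|z_j|^p\le|z_j||z_1|^{p-1}$.

For $j\ne j'$ the map $(t,x)\mapsto(t+j\cdot x,\,t+j'\cdot x)$ is a homomorphism of $\TT^{1+d}$ onto $\TT^2$, so it preserves the measure. Therefore
\[
\int_{\TT^{1+d}}|P_\nu(t+j\cdot x)|\,|P_\nu(t+j'\cdot x)|^{p-1}\,d\mm=\|P_\nu\|_1\int_\TT|P_\nu|^{p-1}\,d\mm\le\|P_\nu\|_1\to0 .
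\]
Integrating (\ref{elem}) with $z_j=\widehat g(j)P_\nu(t+j\cdot x)$ gives (\ref{transfer}).

Now take $g_0,\dots,g_m$ from lemma \ref{supports} and apply (\ref{transfer}) to $g_0$ and to each $g_r-g_0$. For large $\nu$ the inequality
\[
\sum_{r=1}^m\|P_\nu^{g_r,x}-P_\nu^{g_0,x}\|_p^p<\epsilon^p\|P_\nu^{g_0,x}\|_p^p
\]
holds after integration in $x$, and hence for some $x$. Put $Q_r:=P_\nu^{g_r,x}/\|P_\nu^{g_0,x}\|_p$. The spectra are disjoint because for each $k$ at most one of the numbers $g_r(kx)$ is nonzero.
\end{proof}

\subsection{The blocks $\Lambda_n$}

Let $M$ and $w$ be as in theorem \ref{main}, and fix $p_0<2$ for which $M$ is not a $\Lambda(p_0)$ set. For theorem \ref{line} any $w$ may be used. For $n\ge3$ let $q_n\in[\frac74,2)$ be the exponent conjugate to $2+1/n$, and choose $p_n$ with $\max(p_0,q_n)<p_n<2$. Then $p_n\to2$, and $M$ is not a $\Lambda(p_n)$ set.

We define $N_n<N_n'$ by induction, starting with $N_2'=0$. Take $N_n>N_{n-1}'+2n$ so large that $w(k)\ge n$ whenever $\mu(k)\ge N_n-n$. Lemma \ref{sunflower} gives polynomials $Q_{n,r}$, $|r|\le n$, with disjoint spectra $A_{n,r}\subset M\cap(N_n,\infty)$ and
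\[
\|Q_{n,0}\|_{p_n}=1,\qquad\|Q_{n,r}-Q_{n,0}\|_{p_n}<\epsilon_n .
\]
Let $N_n'$ be the largest element of $\bigcup_rA_{n,r}$. Apply lemma \ref{stable} to this union, with $p=p_n$, and put $Y_{n,r}:=Q_{n,r}^\omega$. If $\epsilon_n$ is small enough in terms of $n$ and $p_n$, then for all $t$ and $|r|\le n$
\begin{gather}
Y_{n,0}(t)\text{ is distributed as }\theta_{p_n},\qquad\EE\, S^*Y_{n,0}(t)\le C,\label{Y1}\\
\EE\, S^*(Y_{n,r}-Y_{n,0})(t)\le2^{-n},\qquad\EE\|\widehat{Y_{n,r}}\|_{2+1/n}\le2^{-n}.\label{Y2}
\end{gather}
Only the last inequality needs a comment. Let $r\ne0$. Since the spectra are disjoint, the Hausdorff--Young inequality bounds the $\ell^{2+1/n}$ norms of both $\widehat{Y_{n,r}}$ and $\widehat{Y_{n,0}}$ by $\|Y_{n,r}-Y_{n,0}\|_{q_n}$. By lemma \ref{stable}(i) the expectation of this is at most $\epsilon_n(\EE|\theta_{p_n}|^{q_n})^{1/q_n}$, and the moment is finite.

Let $h_n:=1$ for theorem \ref{main} and $h_n:=n^{-2}$ for theorem \ref{line}. Define
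\[
\Lambda_n:=\bigcup_{|r|\le n}(A_{n,r}+rh_n).
\]
These blocks lie in the disjoint intervals $W_n:=[N_n-n,N_n'+n]\subset(0,\infty)$.

\begin{lem}\label{spectrum}
There is a positive increasing sequence $\Lambda=\{\lambda(k)\}$ which contains all the blocks $\Lambda_n$ and satisfies the following. If $h_n=n^{-2}$, then $\lambda(k)-\mu(k)\to0$. If $h_n=1$, then $\Lambda\subset\NN$ and $|\lambda(k)-\mu(k)|\le w(k)$.
\end{lem}

\begin{proof}
Move each point of $A_{n,r}$ by $rh_n$ and leave the rest of $M$ in place. If $h_n=n^{-2}$, the displacements are at most $1/n\le1/3$, and we are done.

If $h_n=1$, two points may land on the same integer. At least one of them has been displaced, and we return it to its original position. This vacates no integer and reduces the number of displaced points. After finitely many such operations we have a one-to-one map of $M\cap W_n$ into $W_n$, with displacements at most $n$, whose range contains $\Lambda_n$. The increasing map with the same range also has displacements at most $n$. It remains to recall that $w(k)\ge n$ when $\mu(k)\in W_n$.
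\end{proof}

\subsection{Approximation with spectrum in $\Lambda_n$}

To a polynomial
\begin{equation}\label{form}
g(t)=\sum_{|r|\le n}a_re^{irh_nt}
\end{equation}
we associate the random polynomial
\[
T_ng(t):=\sum_{|r|\le n}a_re^{irh_nt}\,Y_{n,r}(t).
\]
Its spectrum lies in $\Lambda_n$. It behaves like $g$ multiplied by an almost Gaussian noise.

\begin{lem}\label{block}
Put $\delta_n:=(n+1)2^{-n}$. For every real $t$,
\begin{enumerate}
\item[(i)] $\EE|T_ng(t)-g(t)Y_{n,0}(t)|\le\delta_n\|\widehat g\|_1$;
\item[(ii)] $\EE\, S^*(T_ng)(t)\le C|g(t)|+\delta_n\|\widehat g\|_1$;
\item[(iii)] $\EE\|\widehat{T_ng}\|_{2+1/n}\le\delta_n\|\widehat g\|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (iii) follow from (\ref{Y2}) and the triangle inequality. All frequencies involved are positive, so
\[
S_x(T_ng)(t)=\sum_ra_re^{irh_nt}\,S_{x-rh_n}Y_{n,r}(t).
\]
The sums $S_{x-rh_n}Y_{n,r}$ and $S_xY_{n,r}$ differ by at most $n$ terms. Hence
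\[
S^*(T_ng)\le|g|\,S^*Y_{n,0}+\sum_r|a_r|\Big(S^*(Y_{n,r}-Y_{n,0})+n\|\widehat{Y_{n,r}}\|_\infty\Big),
\]
and (ii) follows from (\ref{Y1}) and (\ref{Y2}).
\end{proof}

\section{Symmetric Spectra: Representation Almost Everywhere}\label{ae}

\subsection{One step}

We treat the circle and the line together. On the circle ($h_n=1$) let $\sigma$ be any finite Borel measure. On the line ($h_n=n^{-2}$) let $\sigma$ be any measure with $d\sigma\le e^{-t^2}dt$. We work with the subadditive quantity
\[
[F]:=\int|F|^{1/2}\,d\sigma .
\]

\begin{lem}\label{step}
There are absolute constants $0<\rho<1$ and $\eta>0$ with the following property. If $[F]<\infty$, $\delta>0$ and $N\in\NN$, then there are $n>N$ and a polynomial $P$ with spectrum in $\Lambda_n^\pm$ such that
\begin{equation}\label{onestep}
[F-P]+\eta[S^*P]+\|\widehat P\|_{2+1/n}\le\rho[F]+\delta .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1:} For all real $x$,
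\[
\tfrac12\big(|1+x|^{1/2}+|1-x|^{1/2}\big)\le1-\tfrac18x^2+2x^4 .
\]
For $|x|\le1$ this follows from the binomial series, and for $|x|>1$ the left hand side is at most $1+x^4$. Since $\re\gamma$ is a nondegenerate symmetric Gaussian, we can fix $0<\kappa<1$ such that
\[
\rho_0:=\EE|1-\kappa\re\gamma|^{1/2}<1 .
\]

\emph{Step 2:} We find a function $G$ with $[F-G]<\delta/3$ and, for large $n$, polynomials $g_n$ of the form (\ref{form}) such that
\begin{equation}\label{gn}
[g_n-G]\to0,\qquad\delta_n\|\widehat{g_n}\|_1\to0 .
\end{equation}
On the circle, take for $G$ a trigonometric polynomial and put $g_n=G$.

On the line, take for $G$ an algebraic polynomial. This is possible since $F$ can be approximated by bounded functions, and algebraic polynomials are dense in $L^2(e^{-t^2}dt)$. Put
\[
g_n(t):=G\big(n^2\sin(t/n^2)\big).
\]
This has the form (\ref{form}) once $n\ge\deg G$, and $\|\widehat{g_n}\|_1=O(n^{2\deg G})$. Since $|n^2\sin(t/n^2)|\le|t|$, dominated convergence gives $[g_n-G]\to0$.

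\emph{Step 3:} Define
\[
P_n:=\frac\kappa2\Big(T_ng_n+\overline{T_n\overline{g_n}}\Big).
\]
Its spectrum lies in $\Lambda_n^\pm$. By lemma \ref{block} and (\ref{gn}), uniformly in $t$,
\[
\EE\big|P_n(t)-\kappa g_n(t)\re Y_{n,0}(t)\big|=o(1),\qquad\EE\, S^*P_n(t)\le C|g_n(t)|+o(1),
\]
and also $\EE\|\widehat{P_n}\|_{2+1/n}=o(1)$. Use $\EE|Z|^{1/2}\le(\EE|Z|)^{1/2}$ and integrate against $\sigma$. In view of (\ref{Y1}) and (\ref{gauss}) we obtain
\begin{gather*}
\EE[g_n-P_n]\le[g_n]\cdot\EE|1-\kappa\re\theta_{p_n}|^{1/2}+o(1)=\rho_0[G]+o(1),\\
\EE[S^*P_n]\le C_1[G]+o(1),
\end{gather*}
with an absolute constant $C_1$. Set $\rho:=(1+\rho_0)/2$ and $\eta:=(1-\rho_0)/(2C_1)$. For $P=P_n$ the expectation of the left hand side of (\ref{onestep}) is then at most
\[
[F-G]+\rho[G]+o(1)\le\rho[F]+\tfrac23\delta+o(1).
\]
So for large $n$ some realization of $P_n$ satisfies (\ref{onestep}).
\end{proof}

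\subsection{Construction of the series}

Given $f$, put $d\sigma=(1+|f|)^{-1}d\mm$ on the circle, or $d\sigma=(1+|f|)^{-1}e^{-t^2}dt$ on the line. Then $[f]<\infty$, and $\sigma$ has the same null sets as Lebesgue measure.

Let $F_1:=f$. Having defined $F_j$, apply lemma \ref{step} to it with $\delta=2^{-j}$. We get $n_j>n_{j-1}$ and $P_j$, and we put $F_{j+1}:=F_j-P_j$. Adding the inequalities (\ref{onestep}) for $j\le J$ and letting $J\to\infty$ yields
\[
(1-\rho)\sum_{j\ge2}[F_j]+\eta\sum_{j\ge1}[S^*P_j]+\sum_{j\ge1}\|\widehat{P_j}\|_{2+1/n_j}\le[f]+1 .
\]
Hence $F_j\to0$ and $S^*P_j\to0$ almost everywhere.

The intervals $W_{n_j}$ follow one another. So $\sum P_j$ can be written as a single series with spectrum in $\Lambda^\pm$, each of whose partial sums has the form $f-F_j+S_xP_j$, with $j\to\infty$ as $x\to\infty$. This series converges to $f$ almost everywhere. Its coefficients lie in $\ell^q$ for every $q>2$, since $2+1/n_j\le q$ for large $j$. This proves the assertion on $\Lambda^\pm$ in theorem \ref{main}, and the first half of theorem \ref{line}.\qed

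\begin{rem*}
On the circle no property of $\mm$ was used in this construction. So the same $\Lambda^\pm$ represents every Borel function almost everywhere with respect to any given finite Borel measure.
\end{rem*}

\subsection{The second half of theorem \ref{line}}

Let $M$ be a $\Lambda(2)$ set. By lemma \ref{basic}(ii) there is $K\ge1$ such that $\|P\|_2\le K\|P\|_1$ whenever $\spec P\subset M^\pm$. Choose $\epsilon>0$ with $e^{\pi\epsilon}-1\le1/(2K)$, and $k_0$ with $|\lambda(k)-\mu(k)|\le\epsilon$ for $k\ge k_0$.

Let $\widetilde P$ have frequencies $\pm\lambda(k)$, $k\ge k_0$, and let $P$ have the same coefficients at $\pm\mu(k)$. Expanding $e^{\pm i(\lambda(k)-\mu(k))t}$ in a power series gives, with norms taken over $[-\pi,\pi]$,
\[
\|\widetilde P-P\|_2\le(e^{\pi\epsilon}-1)\|P\|_2\le\|P\|_2/(2K).
\]
Therefore $\|\widetilde P\|_2\le2\|P\|_2\le4K\|\widetilde P\|_1$. As in lemma \ref{basic}(i), the sum of an almost everywhere convergent series with frequencies $\pm\lambda(k)$ must then be square integrable on $[-\pi,\pi]$.\qed

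\section{Positive Spectra: Representation in Measure}\label{measure}

\subsection{A stopping rule}

In this section $h_n=1$. With positive frequencies alone we cannot pass to the real part of the noise, and step 1 of lemma \ref{step} breaks down, since $\EE|1-\kappa\gamma|^{1/2}\ge1$ by subharmonicity. We use instead the recurrence of the planar random walk. Define on $\CC$
\[
\Phi_0(z):=\min(1,|z|),\qquad\Phi_{j+1}(z):=\min\big\{\Phi_j(z),\ \EE\Phi_j(z-\gamma)\big\}.
\]
These functions take values in $[0,1]$, are $1$-Lipschitz, and decrease with $j$.

\begin{lem}\label{recur}
$\Phi_j(z)\to0$ for every $z\in\CC$.
\end{lem}

\begin{proof}
The limit $\Phi$ is bounded and continuous, $\Phi(0)=0$, and $\Phi(z)\le\EE\Phi(z-\gamma)$. Let $Z_l$ be the random walk with steps distributed as $-\gamma$. Then $\Phi(Z_l)$ is a bounded submartingale, so it converges almost surely. By the Chung--Fuchs theorem \cite{CF}, almost surely $Z_l$ visits every disc infinitely often. Hence $\Phi$ is constant.
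\end{proof}

\subsection{Local approximation}

\begin{lem}\label{local}
Let $F$ be a measurable function, $E\subset\TT$ a measurable set, $\delta>0$ and $N\ge3$. There is a polynomial $P$ with spectrum in $\bigcup_{n>N}\Lambda_n$ such that
\[
\int_E\Phi_0(F-P)+\int_{\TT\setminus E}S^*P+\|\widehat P\|_{2+1/N}<\delta .
\]
\end{lem}

\begin{proof}
Denote the sum of the last two terms by $R(P)$. This is a seminorm. We first show that for any measurable $G$, any $j\ge0$ and any $\epsilon>0$ there is $P$ with the required spectrum such that
\begin{equation}\label{bellman}
\int_E\Phi_j(G-P)+R(P)\le\int_E\Phi_{j+1}(G)+\epsilon .
\end{equation}
Let $H:=\{t\in E:\Phi_{j+1}(G(t))<\Phi_j(G(t))\}$. By the definition of $\Phi_{j+1}$,
\[
\EE\Phi_j\big(G(t)-\one_H(t)\gamma\big)=\Phi_{j+1}(G(t)),\qquad t\in E .
\]
Choose a polynomial $g$ with $\|g-\one_H\|_1<\epsilon'$. As $n\to\infty$, lemma \ref{block} and (\ref{Y1}) give
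\[
\EE\|T_ng-\one_HY_{n,0}\|_1\le C\epsilon'+o(1),\qquad\EE R(T_ng)\le C\epsilon'+o(1).
\]
For the second estimate we used that $\one_H$ vanishes outside $E$. By (\ref{Y1}), (\ref{gauss}) and dominated convergence,
\[
\EE\int_E\Phi_j(G-\one_HY_{n,0})\to\int_E\Phi_{j+1}(G).
\]
Since $\Phi_j$ is $1$-Lipschitz, for small $\epsilon'$ and large $n$ some realization of $T_ng$ satisfies (\ref{bellman}).

By lemma \ref{recur} there is $J\ge1$ with $\int_E\Phi_J(F)<\delta/2$. Apply (\ref{bellman}) with $\epsilon=\delta/(2J)$ for $j=J-1,\dots,0$ in turn, taking for $G$ the function $F$ minus the polynomials obtained so far. Adding these inequalities, we see that the sum of the $J$ polynomials is as required.
\end{proof}

\subsection{End of the proof of theorem \ref{main}}

Take arcs $E_j$ with $\mm E_j\to0$ such that for every $i$ finitely many of $E_i,E_{i+1},\dots$ cover $\TT$. Let $F_1:=f$. Having defined $F_j$, apply lemma \ref{local} to $F_j$ and $E_j$, with $\delta=2^{-j}$ and with $N\ge j+2$ larger than the indices of all blocks used before. Call the resulting polynomial $P_j$, and put $F_{j+1}:=F_j-P_j$. Then
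\begin{equation}\label{smallsums}
\|S^*P_j\|_0\le\mm E_j+2^{-j}\to0 .
\end{equation}
Moreover, for every measurable $D\subset\TT$,
\[
\int_D\Phi_0(F_{j+1})\le\int_{D\setminus E_j}\Phi_0(F_j)+2^{-j}.
\]
If $E_i,\dots,E_j$ cover $\TT$, iterating this from $D=\TT$ gives $\|F_{j+1}\|_0\le2^{1-i}$. Hence $F_j\to0$ in measure.

As before, $\sum P_j$ is a single series, now with spectrum in $\Lambda$, whose partial sums have the form $f-F_j+S_xP_j$. By (\ref{smallsums}) it converges to $f$ in measure. Since $\|\widehat{P_j}\|_{2+1/j}<2^{-j}$, its coefficients lie in $\ell^q$ for all $q>2$.\qed

\subsection{Proof of theorem \ref{crit}}

If (d) holds, apply theorem \ref{main} to the set in question, with $\sqrt w$ in place of $w$. The new set is admissible, so (a) and (b) hold. By lemma \ref{basic}(i), (b) implies (c), and (c) trivially implies (d).

If (d) fails, then for admissible $\Lambda$ the set $\Lambda^\pm$ is a $\Lambda(3/2)$ set by lemma \ref{basic}(ii). A series with this spectrum which converges in measure therefore converges in $L^{3/2}$, and so it is the Fourier series of its sum. In particular (a) fails.\qed

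\section{Applications}\label{appl}

\subsection{Codes in parallelepipeds}

It is known \cite{FP,Ha} that a $\Lambda(p)$ set cannot contain parallelepipeds of arbitrarily large dimension. We need a variant in which only a small part of each parallelepiped is present. By a \emph{code} we mean a subset of $\{0,1\}^n$ which is a linear subspace modulo $2$.

\begin{lem}\label{codes}
Suppose that for arbitrarily large $n$ the set $M$ contains a set
\[
\Big\{a+\sum_{j=1}^nc_jd_j:\ c\in\code\Big\},
\]
where the $d_j$ have distinct subset sums and $\code$ is a code with $|\code|\ge2^{0.71n}$. Then $M$ is not a $\Lambda(p)$ set for $p=1.99$.
\end{lem}

\begin{proof}
Let $\code^\perp$ be the dual code. For $|\zeta_1|=\dots=|\zeta_n|=1$ put
\[
P(t):=\sum_{c\in\code}\prod_j(\zeta_je^{id_jt})^{c_j}=\frac1{|\code^\perp|}\sum_{y\in\code^\perp}\prod_j\big(1+(-1)^{y_j}\zeta_je^{id_jt}\big).
\]
The spectrum of $e^{iat}P(t)$ lies in $M$. The mean of $|1+\zeta|$ over the unit circle is $4/\pi$. Averaging over the $\zeta_j$, we see that for some choice of them
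\[
\|P\|_1\le(4/\pi)^n<2^{0.349n}.
\]
On the other hand,
\[
|\code|=\|P\|_2^2\le\|P\|_p^p\,\|P\|_\infty^{2-p}\le\|P\|_p^p\,|\code|^{2-p},
\]
so $\|P\|_p\ge|\code|^{1-1/p}>2^{0.353n}$.
\end{proof}

\subsection{Proof of theorem \ref{growth}}\label{dense}

For the first part we use the standard cube argument of Szemer\'edi \cite{Sz}. Fix $n$ and $0<\epsilon<2^{-n}$. There are arbitrarily large $N$ for which $A_0:=M\cap[1,N]$ has at least $N^{1-\epsilon}$ elements.

Suppose that $A_j$ and $d_1,\dots,d_j$ have been chosen and that $|A_j|\ge6\cdot3^j$. At least $\binom{|A_j|}2-3^j|A_j|\ge|A_j|^2/4$ pairs in $A_j$ have a difference which is not of the form $\sum_{i\le j}e_id_i$ with $e_i\in\{0,\pm1\}$. So for some such difference $d_{j+1}>0$ the set $A_{j+1}:=A_j\cap(A_j-d_{j+1})$ has at least $|A_j|^2/(4N)$ elements. Thus $|A_j|\ge4N(|A_0|/4N)^{2^j}$, and for large $N$ the process runs for $n$ steps. Hence $M$ contains a parallelepiped of dimension $n$. Lemma \ref{codes}, with $\code=\{0,1\}^n$, shows that theorem \ref{main} applies.

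For the second part choose $q>2$ and $\beta>0$ with $(1+\beta)q/2\le1+\epsilon$. By Bourgain's theorem \cite{Bo} there are a constant $K$ and sets $B_n\subset[2^n,2^{n+1})$ of size $\lceil2^{2n/q}\rceil$ such that $\|P\|_q\le K\|P\|_2$ whenever $\spec P\subset B_n$. Put
\[
M:=\bigcup_na_nB_n,\qquad a_n:=\lceil2^{\beta n}\rceil .
\]
If $\mu(k)$ lies in the $n$-th block, then $k\asymp2^{2n/q}$. So $\mu(k)\asymp k^{(1+\beta)q/2}$ and $k^\beta=o(a_n)$.

Let $\lambda(k)=\mu(k)+O(k^\beta)$. For large $n$, a polynomial with spectrum in the $n$-th block of $\Lambda$ has the form $P(t)=\sum_{b\in B_n}c_be^{i(ab+r_b)t}$, where $a=a_n$ and $|r_b|\le a$. For $j=1,\dots,a$ and $|u|\le\pi$,
\[
P\Big(\frac{2\pi j+u}a\Big)=\sum_{l\ge0}\frac{(iu)^l}{l!}\sum_{b\in B_n}c_be^{2\pi ijr_b/a}\Big(\frac{r_b}a\Big)^le^{ibu}.
\]
As a function of $u$ this has $L^q$ norm at most $Ke^\pi\|c\|_2$. Averaging the $q$-th powers over $j$ gives $\|P\|_q\le Ke^\pi\|P\|_2$.

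Each dyadic interval meets a bounded number of blocks. The Littlewood--Paley inequality
\[
\|P\|_q^2\le C_q\sum_j\|\Delta_jP\|_q^2 ,
\]
where $\Delta_jP$ are the dyadic pieces of $P$, together with lemma \ref{basic}(iii), now shows that $\Lambda$ is a $\Lambda(q)$ set. Lemma \ref{basic} finishes the proof.\qed

\begin{rem*}
This $M$ is not a $\Lambda(p)$ set for $p>2+2\epsilon$. Indeed, $\sum_{k\le L}e^{i\mu(k)t}$ has modulus at least $L/2$ for $|t|\le1/\mu(L)$, while its $L^2$ norm is $L^{1/2}$. So the exponent $2$ in theorem \ref{main} cannot be increased.
\end{rem*}

\subsection{Proof of theorem \ref{thin}}

The binary entropy of $1/20$ is less than $0.29$. So by the Gilbert--Varshamov bound (see \cite{MS}), for all large $n$ there is a code $\code_n$ with at least $2^{0.71n}$ words, any two of which differ in more than $n/20$ places. Let
\[
B_n:=\Big\{3^n+\sum_{j=1}^nc_j3^{j-1}:\ c\in\code_n\Big\},\qquad M:=\bigcup_na_nB_n,
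\]
where the integer $a_n$ exceeds ten times every element of the earlier blocks. By lemma \ref{codes}, theorem \ref{main} applies to $M$. We use it with $w(k)=a_n/10$ on the $n$-th block, and obtain $\Lambda$.

Consider a relation $x_1+x_2=x_3+x_4$ in $\Lambda$ with $\{x_1,x_2\}\ne\{x_3,x_4\}$, and let $n$ be the last block involved. Each $x_i/a_n$ is within $1/5$ of an integer $b_i$. Here $b_i$ is the corresponding element of $B_n$ if $x_i$ is in the $n$-th block, and $b_i=0$ otherwise. Hence $b_1+b_2=b_3+b_4$.

Since $B_n\subset[3^n,\frac323^n)$, both sides contain the same number of nonzero terms. If there were one on each side, the corresponding $x_i$ would coincide and the relation would be trivial. So all four points are in the $n$-th block. There are no carries in base $3$, and therefore their code words satisfy $c^1+c^2=c^3+c^4$ in $\ZZ^n$.

For vectors of zeros and ones, $c^1+c^2=2c^3$ forces $c^1=c^2=c^3$. So $\Lambda$ contains no three-term progression.

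If $\Lambda$ contained a parallelepiped of dimension $20$, apply the above to its two-dimensional faces. It follows that the parallelepiped lies in one block, and that its code words are the vectors $c+\sum_{j=1}^{20}s_je_j$, $s_j\in\{0,1\}$, with nonzero $e_j\in\ZZ^n$. Each coordinate of these vectors takes at most two values, so the $e_j$ have disjoint supports. But each support has more than $n/20$ elements, a contradiction.\qed

\subsection{Proof of theorem \ref{powers}}

Fix rational numbers $\alpha_0$ and $\beta_0$ with $0<\beta_0<\alpha_0-4$. For positive integers $a<b\le c<d$ we estimate the measure of the set of $\alpha\ge\alpha_0$ such that
\begin{equation}\label{near}
|a^\alpha+d^\alpha-b^\alpha-c^\alpha|\le d^{\beta_0}.
\end{equation}
Put
\[
\psi(\alpha):=\frac{b^\alpha-a^\alpha}{d^\alpha-c^\alpha}=\int_{\log a}^{\log b}e^{\alpha u}\,du\Big/\int_{\log c}^{\log d}e^{\alpha u}\,du .
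\]
Then $-(\log\psi)'$ is the mean of $u$ over $[\log c,\log d]$ minus its mean over $[\log a,\log b]$, both taken with the increasing weight $e^{\alpha u}$. Hence
\[
-(\log\psi)'\ge\tfrac12(\log c+\log d)-\log b\ge\tfrac12\log\frac db\ge\frac{d-b}{2d}.
\]
Since $d^\alpha-c^\alpha\ge d^{\alpha_0-1}(d-c)$, inequality (\ref{near}) implies
\[
|\psi(\alpha)-1|\le\delta:=\frac{d^{\beta_0+1-\alpha_0}}{d-c}\le\frac18,
\]
and so $|\log\psi(\alpha)|\le2\delta$. The measure in question is therefore at most
\[
\frac{8\,d^{\beta_0+2-\alpha_0}}{(d-b)(d-c)}.
\]
The sum of these bounds over $a,b,c$ is $O(d^{\beta_0+3-\alpha_0}\log^2d)$, which is summable in $d$. By the Borel--Cantelli lemma, for almost every $\alpha>4$ and all rational $\alpha_0,\beta_0$ with $0<\beta_0<\alpha_0-4<\alpha-4$, inequality (\ref{near}) has only finitely many solutions.

Take such an $\alpha$, let $\lambda(k)=k^\alpha+O(k^\beta)$ with $\beta<\alpha-4$, and choose $\beta_0>\beta$. For large $d$, a relation $\lambda(a)+\lambda(d)=\lambda(b)+\lambda(c)$ implies (\ref{near}). So after removing finitely many points, $\Lambda$ has no nontrivial solutions of $x_1+x_2=x_3+x_4$. For polynomials with spectrum in such a set, $\|P\|_4^4=\|P^2\|_2^2\le2\|P\|_2^4$. Thus $\Lambda$ is a $\Lambda(4)$ set, and lemma \ref{basic} applies.\qed

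\end{document}
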